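\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\newcommand{\hn}{\mathcal{H}_n}
\newcommand{\xnN}{X_n^{-\mathbb{N}}}

\title{Decomposing automorphisms of the one-sided shift:\\ an exchange argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $n\ge2$ be an integer. Bleak, Cameron and Olukoya proved that an automorphism of the one-sided shift on $n$ letters whose transducer has $m$ states is a product of at most $m$ torsion elements, each arising from an automorphism of an amalgamation of the graph of the transducer.

We give a short, self-contained proof. It rests on a dichotomy for two amalgamations of a graph: either they identify the same pair of vertices, and differ by a permutation of parallel edges, or each can still be performed after the other.

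We also bound the number of involutions needed to express such an automorphism.
\end{abstract}

\section{Introduction}

Let $n\ge2$ be an integer and put $X_n=\{0,1,\ldots,n-1\}$. In this article we give a simpler proof of the decomposition theorem of Bleak, Cameron and Olukoya \cite{BCO} for automorphisms of the one-sided shift over $X_n$.

Write $\xnN$ for the Cantor space of sequences $\ldots x_{-2}x_{-1}x_0$ over $X_n$, and $\sigma_n$ for the map which deletes the last letter. The homeomorphisms of $\xnN$ commuting with $\sigma_n$ form the group $\Aut(\xnN,\sigma_n)$. Hedlund \cite{Hedlund} showed that this group has order two when $n=2$. Boyle, Franks and Kitchens \cite{BFK} showed that it is generated by torsion elements for every $n$; see also Ashley \cite{Ashley}. The paper \cite{BCO} identifies it with a group $\hn$ of finite transducers, which appears in \cite{BCMNO} as a group of outer automorphisms of the Higman--Thompson groups, and bounds the number of torsion factors by the number $|T|$ of states of the transducer.

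We prove that theorem in its detailed form \cite[Theorems 1.1 and 5.4]{BCO}. The terms are defined in Section~\ref{sec:transducers} and Subsection~\ref{ssec:match}.

\begin{theorem}\label{thm:main}
Let $T\in\hn\cong\Aut(\xnN,\sigma_n)$ have underlying graph $G$, and put $m=|T|$. Then
\[T=UH_1\cdots H_{m-1},\]
where $U$ has a single state and each $H_i$ arises from a vertex-fixing automorphism (possibly trivial) of an amalgamation of $G$. In particular, $T$ is a product of at most $|T|$ torsion elements arising from automorphisms of quotients of $G$.
\end{theorem}

The plan of removing one state for each factor, by permuting parallel edges in a quotient of the output automaton, is due to \cite{BCO} and has its roots in \cite{BFK}. The work lies in showing that a suitable factor exists. In \cite[Lemmas 5.1 and 5.2]{BCO}, the only earlier proof of the bound that we know, one forms the synchronizing sequence of $T^{-1}$ and locates the right term of it through the transitive closure of an auxiliary relation. One then follows the cycles of a permutation of $X_n$ to see that it defines a graph automorphism, and finally computes and minimizes the core of a product transducer.

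Our argument needs none of these steps. The input labels of $T$ single out two vertices of $G$ and a \emph{matching} of their outgoing edges. We keep this matching and forget the input labels. The input labels need not descend to a quotient of the output automaton, but the matching does, for as long as its two vertices stay distinct. The existence of the factor can therefore be proved by induction, with two immediate cases (Lemma~\ref{lem:exchange}). Moreover, since we only ever change the labels on a fixed graph, products are computed by cancellation.

Lemma~\ref{lem:exchange} and its use are the contribution of this article; the other ingredients are known. The view of a transducer as a graph with two labellings is found in \cite{BCO,BO}. Lemmas~\ref{lem:descend} and~\ref{lem:twins} are essentially the contraction test for definite automata of Perles, Rabin and Shamir \cite{PRS}, a version of which is used in \cite{BCMNO,BCO}. The compatibility of different amalgamations underlies Williams's classification of one-sided shifts of finite type \cite{Williams}, and is used together with vertex-fixing automorphisms in \cite{BFK}. The resulting shift automorphisms are \emph{simple} in the sense of Nasu \cite{Nasu}. We prove everything that we use.

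\section{Transducers as pairs of labellings}\label{sec:transducers}

In this section we restate the definitions of \cite{BCO} in the form we need. Maps act on the right, so that $fg$ means $f$ followed by $g$.

\subsection{Graphs and synchronizing labellings}

A \emph{graph} is a finite non-empty directed graph, with loops and parallel edges allowed, in which every vertex has exactly $n$ outgoing edges and at least one incoming edge. We write $|G|$ for the number of vertices of $G$, $E(v)$ for the set of edges leaving a vertex $v$, and $\Omega_G$ for the space of left-infinite paths $\ldots e_{-1}e_0$. A vertex counts as a path of length zero.

A \emph{labelling} of $G$ is a map $a$ from its edges to $X_n$ which is bijective on each $E(v)$. It is \emph{synchronizing at level $k$} if any two paths of length $k$ with the same label have the same terminus; the same then holds for longer paths. We call $a$ \emph{synchronizing} if this holds for some $k$. Such pairs $(G,a)$ are exactly the core, strongly synchronizing automata of \cite{BCO}. (Being core amounts to our condition on incoming edges.)

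Labellings and graph morphisms act on infinite paths edge by edge, and we use the same symbols for the induced maps.

\begin{lemma}\label{lem:homeo}
A synchronizing labelling $a$ of $G$ induces a shift-commuting homeomorphism $a\colon\Omega_G\to\xnN$.
\end{lemma}

\begin{proof}
Let $a$ be synchronizing at level $k\ge1$. Given $x\in\xnN$, let $v_i$ be the common terminus of the paths labelled $x_{i-k+1}\ldots x_i$. In a path labelled $x$, the edge $e_i$ can only be the edge labelled $x_i$ leaving $v_{i-1}$. That edge ends at $v_i$, so these edges do form a path. Thus $a$ is bijective, and both it and its inverse are sliding block codes.
\end{proof}

\subsection{The group $\hn$}

By a \emph{transducer} we mean a triple $T=(G,a,b)$, where $a$ and $b$ are synchronizing labellings of $G$, giving the input and output letter of each edge. These are the core, synchronous, invertible, bi-synchronizing transducers of \cite{BCO}. We put $|T|=|G|$. The transducer sends the input label of an infinite path to its output label, so it induces the map
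\[a^{-1}b\in\Aut(\xnN,\sigma_n).\]

The group $\hn$ consists of the transducers, two being identified when they induce the same map, with composition as its product. In \cite{BCO} two transducers are identified when they have the same minimal representative. This is the same relation, because the output on a word $w$ from the state reached by $x\in\xnN$ consists of the last $|w|$ letters of the image of $xw$. Our proof applies to every representative, minimal or not.

The next proposition accounts for the isomorphism in the statement of Theorem~\ref{thm:main} (compare \cite[Theorem 3.10]{BCO}). It plays no other part.

\begin{prop}
Every $f\in\Aut(\xnN,\sigma_n)$ is induced by a transducer.
\end{prop}

\begin{proof}
By compactness there is $k\ge1$ such that the last letters of $xf$ and $xf^{-1}$ depend only on $x_{-k}\ldots x_0$. Let $G$ be the de Bruijn graph with vertex set $X_n^k$, in which each word $x_{-k}\ldots x_0$ is an edge from its prefix to its suffix. Let $a$ send this edge to $x_0$, and let $b$ send it to the last letter of $xf$. Then $a$ is a synchronizing labelling, and $b=af$ on $\Omega_G$. The map $b$ is a labelling, since $f$ does not identify sequences which differ only in their last letter. It is synchronizing at level $2k$, since the last $2k$ letters of $xf$ determine the last $k$ letters of $x$.
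\end{proof}

\subsection{Torsion elements from graph automorphisms}

Let $c$ be a synchronizing labelling of a graph $C$, and let $\phi$ be an automorphism of the unlabelled graph $C$. Then $\phi c$ is also a synchronizing labelling. We say that the element
\[c^{-1}\phi c\in\hn\]
\emph{arises from} $\phi$. Its transducer $(C,c,\phi c)$ is the one written $H(A,\phi)$ in \cite{BCO}, where $A=(C,c)$. Its order divides that of $\phi$, and so is finite. Note that an automorphism fixing every vertex is just a permutation of each set of parallel edges.

\section{Decomposing by exchange}\label{sec:decomposition}

In this section we set up amalgamations, describe the decomposition on an example, and then prove Theorem~\ref{thm:main}.

\subsection{Matchings and amalgamation}\label{ssec:match}

Let $p$ and $q$ be distinct vertices of a graph $G$. A \emph{matching} between them is a bijection $\theta\colon E(q)\to E(p)$ such that $e$ and $e\theta$ always have the same terminus. Identifying $q$ with $p$, and each $e\in E(q)$ with $e\theta$, gives a graph $G/\theta$ with one vertex fewer. The quotient morphism $\mu\colon G\to G/\theta$ maps each $E(v)$ bijectively onto $E(v\mu)$.

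An \emph{amalgamation} of $G$ is a graph obtained from $G$ by zero or more such steps. A matching between $p$ and $q$ exists precisely when they send equally many edges to each vertex, so this agrees with \cite[Section 5.1]{BCO}.

A labelling of $G$ \emph{respects} $\theta$ if it gives $e$ and $e\theta$ the same label for all $e\in E(q)$. Equivalently, it has the form $\mu c$ for a labelling $c$ of $G/\theta$.

\begin{lemma}\label{lem:descend}
Let $\mu\colon G\to G/\theta$ be as above. A labelling $c$ of $G/\theta$ is synchronizing if and only if $\mu c$ is. If $c$ and $d$ are synchronizing labellings of $G/\theta$, then $(\mu c)^{-1}(\mu d)=c^{-1}d$.
\end{lemma}

\begin{proof}
Every finite path in $G/\theta$ lifts to $G$, so if $\mu c$ is synchronizing then so is $c$. Conversely, let $c$ be synchronizing at level $k$. The label of a path of length $k+1$ in $G$ determines the image under $\mu$ of its last edge, and edges with the same image have the same terminus. So $\mu c$ is synchronizing. Finally, $\mu=(\mu c)c^{-1}$ is bijective on infinite paths by Lemma~\ref{lem:homeo}, so it may be cancelled.
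\end{proof}

\begin{lemma}\label{lem:twins}
If $|G|>1$, then every synchronizing labelling of $G$ respects some matching.
\end{lemma}

\begin{proof}
Consider pairs of paths with the same label and different termini. There is such a pair of length zero, and synchronization bounds the length of all such pairs. Take a longest pair, with termini $p$ and $q$. It cannot be extended, so equally labelled edges from $p$ and $q$ have the same terminus. Pairing these edges gives the matching.
\end{proof}

\subsection{The algorithm and an example}

Unwinding the inductions in the next subsection gives the following procedure for a transducer $(G,a,b)$. The proof does not depend on this description.

\begin{enumerate}[label=\textbf{A\arabic*}]
\item If $|G|=1$, stop. Otherwise choose a matching $\theta$ respected by $a$, between $p$ and $q$ say.
\item In a copy of $(G,b)$, amalgamate along matchings respected by the labels, until the next one would identify $p$ and $q$.
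\item That matching differs from $\theta$ by a permutation of parallel edges. Permute the output labels accordingly, and lift them to $G$. This splits off one factor on the right.
\item Both labellings now respect $\theta$. Pass to $G/\theta$ and return to \textbf{A1}.
\end{enumerate}

Consider the example of \cite[Section 5.2]{BCO}. Here $n=3$, the vertices are $q_0,q_1,q_2$, and there is one edge from $q_i$ to $q_j$ for each $i$ and $j$. We record its label in row $i$ and column $j$ of a matrix, counting from $0$:
\[
a=\begin{pmatrix}0&1&2\\0&1&2\\1&0&2\end{pmatrix},\quad
b=\begin{pmatrix}2&0&1\\2&1&0\\2&1&0\end{pmatrix},\quad
b'=\begin{pmatrix}2&1&0\\2&1&0\\2&1&0\end{pmatrix},\quad
b''=\begin{pmatrix}2&1&0\\2&1&0\\1&2&0\end{pmatrix}.
\]
The labelling $a$ matches $q_0$ with $q_1$, while $b$ matches $q_1$ with $q_2$. Amalgamating $q_1$ and $q_2$ makes the edges from $q_0$ to these vertices parallel, and swapping their labels turns $b$ into $b'$. Now $q_0$ and $q_1$ can be amalgamated for both $a$ and $b'$. The edges from $q_2$ to these vertices become parallel, and swapping their labels turns $b'$ into $b''$. Finally, $b''$ differs from $a$ by the transposition $(0\;2)$ of the alphabet. Thus
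\[a^{-1}b=\bigl(a^{-1}b''\bigr)\bigl((b'')^{-1}b'\bigr)\bigl((b')^{-1}b\bigr)\]
is a product of three involutions.

\subsection{Proof of Theorem~\ref{thm:main}}

One factor is enough to make a synchronizing labelling respect any prescribed matching.

\begin{lemma}[Exchange]\label{lem:exchange}
Let $b$ be a synchronizing labelling of $G$, and let $\theta\colon E(q)\to E(p)$ be any matching in $G$. Then $G$ has a synchronizing labelling $b'$ respecting $\theta$ such that $(b')^{-1}b$ arises from a vertex-fixing automorphism of an amalgamation of $G$.
\end{lemma}

\begin{proof}
We use induction on $|G|\ge2$. By Lemma~\ref{lem:twins}, $b$ respects some matching $\eta$.

Suppose first that $\eta$ is also between $p$ and $q$, as it must be if $|G|=2$. Inverting it if necessary, we have $\eta\colon E(q)\to E(p)$. Then $\theta\eta^{-1}$ permutes $E(q)$ and preserves termini. Extend it to an automorphism $\phi$ of $G$ fixing all vertices and all other edges, and put $b'=\phi b$. For $e\in E(q)$ we have
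\[eb'=(e\theta\eta^{-1})b=(e\theta)b=(e\theta)b'.\]
So $b'$ respects $\theta$, and $(b')^{-1}b=b^{-1}\phi^{-1}b$ arises from $\phi^{-1}$.

Otherwise $p$ and $q$ have distinct images under $\nu\colon G\to G/\eta$, and $e\nu\mapsto e\theta\nu$, for $e\in E(q)$, is a matching $\bar\theta$ between those images. Write $b=\nu c$; by Lemma~\ref{lem:descend}, $c$ is synchronizing. Induction applied to $c$ and $\bar\theta$ gives a labelling $c'$ of $G/\eta$. Then $b'=\nu c'$ respects $\theta$. By Lemma~\ref{lem:descend} it is synchronizing, and $(b')^{-1}b=(c')^{-1}c$. This element has the required form, since an amalgamation of $G/\eta$ is an amalgamation of $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $T=(G,a,b)$. We use induction on $m=|G|$, taking $U=T$ if $m=1$.

If $m>1$, then $a$ respects a matching $\theta$ by Lemma~\ref{lem:twins}. Let $b'$ be given by Lemma~\ref{lem:exchange}, and put $H_{m-1}=(b')^{-1}b$. Both $a$ and $b'$ respect $\theta$, so $a=\mu c$ and $b'=\mu d$, where $\mu\colon G\to G/\theta$ is the quotient morphism. By Lemma~\ref{lem:descend}, $(G/\theta,c,d)$ is a transducer, and
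\[a^{-1}b=(a^{-1}b')\,H_{m-1}=(c^{-1}d)\,H_{m-1}.\]
Since $|G/\theta|=m-1$, induction gives $c^{-1}d=UH_1\cdots H_{m-2}$, where the $H_i$ arise from vertex-fixing automorphisms of amalgamations of $G/\theta$, and hence of $G$.

For the last assertion, note that the induction ends at a one-vertex amalgamation of $G$, and that $U$ arises from a permutation of its loops.
\end{proof}

\section{Involutions and shifts of finite type}

The authors of \cite{BCO} observe, after their Corollary 5.9, that the number of involutions in a decomposition can be bounded in terms of the graph, but they do not give a bound. Here is one which is independent of $n$.

\begin{cor}
Every $T\in\hn$ is a product of at most $2|T|$ involutions, each arising from a vertex-fixing automorphism of an amalgamation of the underlying graph of $T$.
\end{cor}

\begin{proof}
Each factor in Theorem~\ref{thm:main}, including $U$, has the form $c^{-1}\phi c$ with $\phi$ vertex-fixing. Each cycle of $\phi$ consists of parallel edges, and the cycle $i\mapsto i+1$ of $\mathbb{Z}/l\mathbb{Z}$ is the product of $i\mapsto-i$ and $i\mapsto1-i$. Hence $\phi=\phi_1\phi_2$, where $\phi_1$ and $\phi_2$ are vertex-fixing automorphisms of order at most two. Now write $c^{-1}\phi c=(c^{-1}\phi_1c)(c^{-1}\phi_2c)$ and discard the trivial factors.
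\end{proof}

\begin{remark}
The argument is not special to the full shift. Allow graphs to have arbitrary positive out-degrees, and fix a graph $K$ with no matching. Take a labelling of $G$ to be a morphism $G\to K$ which is onto on vertices and maps each $E(v)$ bijectively onto the set of edges leaving the image of $v$. The label of a path is its image in $K$.

Lemmas~\ref{lem:homeo} and~\ref{lem:descend} keep their proofs, with $\Omega_K$ in place of $\xnN$. So does Lemma~\ref{lem:twins} under the hypothesis $|G|>|K|$, which supplies the pair of length zero. If $|G|=|K|$, then every labelling is an isomorphism. This gives the base of the main induction, and shows that a labelled graph with a matching has $|G|>|K|$, as Lemma~\ref{lem:exchange} requires.

Thus, for synchronizing labellings $a,b\colon G\to K$, the automorphism $a^{-1}b$ of $\Omega_K$ is the product of a graph automorphism of $K$ and $|G|-|K|$ elements arising from vertex-fixing automorphisms of amalgamations of $G$. Generation by graph automorphisms and simple automorphisms in this setting is due to Boyle, Franks and Kitchens \cite{BFK}.
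\end{remark}

\end{document}
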